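\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prof}{\mathcal{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Loss}{\mathsf{Loss}}

\title{Tight Bounds on Price Discovery in Sybil-Proof Double Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McAfee's double auction is truthful, runs no deficit, and gives up at most one
efficient trade. Yokoo, Sakurai, and Matsubara showed that it fails when a trader
can submit orders under several identities. Their Sybil-proof alternative fixes a
threshold price in advance, and a badly placed threshold forfeits all gains from
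trade. This leaves a basic question: can a Sybil-proof double auction learn the
price from the orders it receives?

We show that it can, and we determine the cost. Let values lie in $[0,1]$, and let
$k$ be the number of efficient trades. Every Sybil-proof double auction, even a
randomized one, loses $\Omega(\log k)$ gains from trade in the worst case. We give a
mechanism that loses at most $\ln k+5$, provided that failing to deliver a sold unit
is catastrophic and a superfluous unit is costly. Without these penalties, a second
mechanism, tuned to an upper bound $k$ on the number of efficient trades, loses
$O(\sqrt{k\log k})$.

Both mechanisms are randomized, let the auctioneer keep a surplus, and serve
single-unit traders. Each feature is necessary. The loss is $\Omega(k)$ for anonymous
deterministic mechanisms, for strongly budget-balanced mechanisms, and when traders
may have many units. Our lower bounds adapt the Sybil buyback argument that Zhang et
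al.\ recently developed for automated market makers.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A double auction collects bids from buyers and asks from sellers, and decides who
trades and at what prices. Its main task is \emph{price discovery}: the auctioneer
does not know where supply meets demand and must learn this from the orders. No
truthful mechanism with voluntary participation and no deficit can realize all gains
from trade~\cite{MS83}, but McAfee~\cite{McAfee92} showed that one can come very
close. In the simplest version of his \emph{trade reduction} mechanism, the least
valuable efficient trade is canceled, and its bid and ask become the prices for all
other trades. The loss is a single trade, however large the market.

This guarantee assumes that each trader submits one order. In online markets, and
especially on blockchains, identities are free. Consider one seller with value $0$
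and one buyer with value $1$. Trade reduction cancels their trade. If the buyer adds
a fake bid and a fake ask, both at $0.01$, the fake pair is canceled instead, and the
buyer gets the good for $0.01$.

Yokoo, Sakurai, and Matsubara~\cite{YSM05} exposed this kind of weakness in 2001 and
proposed the \emph{threshold price double auction}. The auctioneer fixes a threshold
before seeing any order. Only bids above it and asks below it may trade, and the side
with more such orders competes for the available trades. The protocol is
\emph{Sybil-proof} (or false-name-proof), but it does not discover a price. If all
orders fall on one side of the threshold, nothing trades. The difficulty persists in
current designs. For example, the prover market of Wang et al.~\cite{Proofi} uses a
McAfee-style auction and mitigates Sybil attacks by concealing bids and appealing to
risk aversion.

To the best of our knowledge, it has remained open whether any Sybil-proof double
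auction has a worst-case loss that is sublinear in the number of trades, and no
growing lower bound was known. We therefore ask: \emph{can a double auction discover
the price when identities are free, and how much must it lose in doing so?}

\subsection{Our Results and Contributions}

We study the classical market with one indivisible good and single-unit traders whose
values lie in $[0,1]$. The mechanism has no prior, must be individually rational, and
may not run a deficit. A strategic trader may submit any finite set of bids and asks.
As in~\cite{ZXS26}, its utility depends on its net position, so it can cover a fake
sale by a purchase in the same auction. We write $\Loss(k)$ for the largest expected
shortfall in gains from trade over markets with at most $k$ efficient trades.

A trader with several orders may sell more than it owns, or buy more than it wants.
We say that \emph{settlement is enforced} if the former is catastrophic and each
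superfluous unit costs at least $1$. The second condition holds, after a shift, under
free disposal with values in $[1,2]$. Our main result determines the optimal loss in
this setting up to a constant factor.

\begin{theorem}
\label{thm:main}
For $k\ge4$, every Sybil-proof double auction has $\Loss(k)\ge\frac1{20}\ln(k/4)$,
whatever the settlement penalties. If settlement is enforced, there is a single
Sybil-proof double auction with $\Loss(k)\le\ln k+5$ for all $k\ge1$.
\end{theorem}

Thus price discovery survives free identities, but McAfee's constant loss does not.

\paragraph{Tightness with respect to the design requirements.}
Our mechanism uses randomness, leaves a surplus to the auctioneer, and relies on
traders being small. We show that the loss is linear without any one of these
features, whatever the settlement penalties.
\begin{enumerate}[leftmargin=6mm,itemsep=3pt]
\item \emph{Deterministic mechanisms.} Every anonymous deterministic Sybil-proof
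mechanism has a built-in threshold price, and there is an interval of length $1/5$
such that nothing trades when all orders lie in it (Theorem~\ref{thm:det}). The fixed
threshold of~\cite{YSM05} is therefore unavoidable in their deterministic setting,
once positions can be netted.
\item \emph{Small surplus.} If the auctioneer's expected surplus never exceeds a
constant below $1/2$, the loss is $\Omega(k)$ (Theorem~\ref{thm:surplus}). Without
Sybils, zero surplus is compatible with losing one trade~\cite{SBBA}.
\item \emph{Multi-unit traders.} If the mechanism must also deter large traders from
splitting their orders, it loses $\Omega(k)$ even on markets where every order is for
one unit (Theorem~\ref{thm:multi}). Without Sybils, such markets can be cleared
almost efficiently~\cite{MUDA}.
\end{enumerate}

\paragraph{Price discovery without penalties.}
Enforced settlement is not needed for sublinear loss. Suppose that superfluous units
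can be discarded for free, and that a missing unit can be bought elsewhere at the
highest possible value. For every integer $m\ge2$, we give a mechanism that remains
Sybil-proof and has $\Loss(k)\le 2k/m+9m\ln m$ (Theorem~\ref{thm:weights}). Tuning $m$
to an upper bound $k$ on the number of efficient trades gives $O(\sqrt{k\log k})$. In
this penalty-free model we do not determine the optimal rate. It lies between
$\Omega(\log k)$ and $O(\sqrt{k\log k})$.

\paragraph{The buyback argument.}
Our lower bounds start from an idea of Zhang, Xia, Shi, Zhang, Han, and
Li~\cite{ZXS26}, who prove an impossibility theorem for automated market makers
(AMMs). In their proof, a user copies another order to obtain a symmetric profile,
and undoes the resulting excess by an order in the opposite direction. This
\emph{buyback} gives each of two users a utility guarantee, and the two guarantees
together exceed what is available.

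Their buyback is free, because the pool's initial price fixes the outcome on one side
of the market. A double auction has no such price, and the auctioneer can charge for
a buyback through the bid-ask spread. Our task is to control this charge. For
deterministic mechanisms, we use copying to prevent it from accumulating along an
induction. For randomized mechanisms, we let one trader simulate an entire market in
which the gains from trade are logarithmic but no truthful mechanism can collect more
than a small constant.

\subsection{Additional Related Work}

\paragraph{False-name bids.}
Yokoo, Sakurai, and Matsubara~\cite{YSM04} analyzed false-name bids in combinatorial
auctions. Lower bounds that combine extra identities with symmetry are known for
combinatorial auctions~\cite{Iwasaki10}, cost sharing~\cite{Mazorra23}, and
single-item allocation~\cite{Pan24}. Ha, Zhou, and Moon~\cite{HZM07} study false bids
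in double auctions, including misbehavior by the auctioneer, and give a cryptographic
implementation. We assume that the auctioneer follows the mechanism.

\paragraph{Markets with a reference price.}
The Otter mechanism~\cite{Otter} is a Sybil-proof batch AMM that withholds surplus
from the traders. There, as in~\cite{ZXS26}, a pool supplies a price and acts as a
counterparty. Our market has neither. Theorem~\ref{thm:multi} shows that, without
them, withholding surplus does not help once traders can split large orders. For a
single buyer and seller, see~\cite{HR87} on posted prices and~\cite{BNS26} on the
effect of burning money.

\paragraph{Tools.}
The fee schedule of our first mechanism follows revenue extraction for double
auctions~\cite{DGHK02}, which builds on Moulin--Shenker cost sharing~\cite{MSh01}.
Equal-revenue distributions give a logarithmic lower bound in cost
sharing~\cite{DMRS08}, and we use them in a similar way. Deterring a deviation by a
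small chance of an infeasible obligation is an idea of Bhattacharya et
al.~\cite{BCMX10}, who applied it to overstated budgets. Our second mechanism selects
a threshold by the exponential mechanism~\cite{MT07}. Diana et al.~\cite{Diana20} use
this tool to choose prices in call auctions with approximate incentive guarantees,
and Huang and Kannan~\cite{HK12} make its welfare version exactly truthful. We obtain
exact Sybil-proofness by tying the weights to the spread.

\section{Model}
\label{sec:model}

A single indivisible good is traded for money. A trader has a value $v\in[0,1]$ for
one unit and an endowment $e\in\{0,1\}$. It is a \emph{buyer} if $e=0$ and a
\emph{seller} if $e=1$. We write $(z)_+:=\max\{z,0\}$ and $H_m:=\sum_{l=1}^m1/l$.

\subsection{Double Auction Mechanism}

An \emph{order} consists of a label in $\mathbb{N}$, a side (bid or ask), and a report
in $[0,1]$. A \emph{profile} is a finite set of orders with distinct labels. A
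mechanism maps each profile to a finitely supported distribution over outcomes. An
outcome \emph{executes} equally many bids and asks. It specifies a payment for each
executed bid and a receipt for each executed ask, and other orders transfer no money.

For a given profile, $x_o$ denotes the probability that order $o$ is executed, $p_i$
the expected payment of bid $i$, and $r_j$ the expected receipt of ask $j$. Throughout
the paper, mechanisms satisfy the following conditions on every profile.
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
\item \emph{Individual rationality.} A bid $i$ with report $b$ has $p_i\le bx_i$, and
an ask $j$ with report $s$ has $r_j\ge sx_j$.
\item \emph{No deficit.} The \emph{surplus} $\sum_ip_i-\sum_jr_j$ is nonnegative.
\end{itemize}
The lower bounds need these conditions only in expectation, as stated. Both of our
mechanisms can be implemented so that they hold in every outcome.

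\subsection{Strategy Space and Utility}

\paragraph{Strategy space.}
Given the set $N$ of the other orders, a trader may submit any finite set $K$ of
orders whose labels do not occur in $N$. A truthful trader submits one order, on its
own side, that reports its value.

\paragraph{Utility.}
A trader's final \emph{holding} $h$ is $e$, plus the number of its executed bids,
minus the number of its executed asks. Its utility is $g(h)-g(e)$ minus its net
payment, where
\[
g(h):=\begin{cases}
\lambda h,&h<0,\\
vh,&h\in\{0,1\},\\
v-\kappa(h-1),&h>1.
\end{cases}
\]
Here $\lambda\in[1,\infty]$ is the cost of an undelivered unit, and
$\kappa\in[0,\infty]$ is the cost of a superfluous one. Traders maximize expected
utility. \emph{Settlement is enforced} if $\lambda=\infty$ and $\kappa\ge1$. The
\emph{penalty-free} model is $(\lambda,\kappa)=(1,0)$. The utility in~\cite{ZXS26},
which makes over-trading and wrong-way trading catastrophic, is analogous to
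$(\lambda,\kappa)=(\infty,\infty)$.

\subsection{Desired Properties}

\begin{enumerate}[label=(\arabic*),leftmargin=8mm]
\item \textbf{Sybil-proofness.} For every trader and every $N$, the truthful order,
under any unused label, gives at least the expected utility of any strategy $K$. This
includes ordinary truthfulness.
\item \textbf{Small loss.} Sort the bids as $b_1\ge b_2\ge\cdots$ and the asks as
$s_1\le s_2\le\cdots$, breaking ties by label. The number of \emph{efficient trades}
is the largest $k$ with $b_k\ge s_k$, or zero if there is none, and
$\OPT:=\sum_{t\le k}(b_t-s_t)$. The \emph{gains from trade} of an outcome are the sum
of the executed bids minus the sum of the executed asks. The loss on a profile is
$\OPT$ minus the expected gains from trade. Finally, $\Loss(k)$ is the supremum of the
loss over profiles with at most $k$ efficient trades.
\end{enumerate}
As in~\cite{McAfee92}, the gains from trade include the auctioneer's surplus. Raising
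$\lambda$ or $\kappa$ only makes deviations less attractive. Hence a lower bound for
$(\infty,\infty)$ applies to all penalties, and so does a mechanism for $(1,0)$.

To \emph{reflect} a profile or an outcome, exchange bids with asks, and replace each
report, payment, and receipt $z$ by $1-z$. The reflection of a mechanism reflects its
input, runs the mechanism, and reflects the outcome.

\begin{fact}[Reflection]
\label{fact:reflect}
Reflection preserves individual rationality, surplus, and loss. It preserves
Sybil-proofness for $(\lambda,\kappa)=(\infty,\infty)$ and for $(\lambda,\kappa)=(1,0)$.
\end{fact}
\begin{proof}
The first claim holds because equally many bids and asks are executed. For the
second, map a trader $(v,e)$ to $(1-v,1-e)$, and let $g'$ be the function $g$ of the
new trader. A holding $h$ becomes $1-h$, and the net payment falls by $h-e$. In both
models, $g'(1-h)=g(h)-h+1-v$ for all $h$. Utilities are therefore unchanged.
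\end{proof}

\section{Impossibility}
\label{sec:lower}

This section proves the lower bound in Theorem~\ref{thm:main}, followed by the three
linear lower bounds. We take $(\lambda,\kappa)=(\infty,\infty)$. Every deviation that
we use leaves the trader with a feasible holding in all outcomes.

\begin{theorem}[Sybil-proofness $\Longrightarrow$ logarithmic loss]
\label{thm:log}
Every Sybil-proof mechanism has $\Loss(k)\ge\frac1{20}\ln(k/4)$ for all $k\ge4$.
\end{theorem}

\paragraph{Proof sketch.}
Consider one buyer with value $1$ and one seller with value $0$. The buyer can
surround the seller with a large fake market at a low price, buying back every unit
that its own asks sell. If the mechanism clears this market efficiently, the buyer
obtains the real unit cheaply and pays only the spread on its fake trades. The seller
can do the same at a high price. Both cannot be guaranteed more than half of the one
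unit of value available, so the mechanism must either collect a constant through the
spread or leave many trades unexecuted. We choose a random fake market in which it
cannot collect much, although the gains from trade are $\Theta(\log k)$.

\subsection{Notation and the Buyback Lemma}

Let $B(N)$ be the expected utility of a truthful buyer with value $1$ who faces $N$.
Let $S(N)$ be that of a truthful seller with value $0$. By Sybil-proofness, neither
depends on the trader's own label. Note that $S$ is the function $B$ of the reflected
mechanism, evaluated on the reflected profile.

If $i$ is a bid of $1$ and $j$ is an ask of $0$ with a different label, the two
utilities in the profile $\{i,j\}$ sum to the probability of trade minus the surplus.
Therefore
\begin{equation}
B(\{j\})+S(\{i\})\le1.
\label{eq:pie}
\end{equation}

\begin{lemma}[Buyback]
\label{lem:buyback}
For every profile $\Prof$ and every ask $j\in\Prof$,
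\[
B(\{j\})\ \ge\ x_j-\sum_{\text{bids }i}p_i+\sum_{\text{asks }j'\ne j}r_{j'},
\]
where the right-hand side is evaluated on $\Prof$.
\end{lemma}
\begin{proof}
A buyer who faces $\{j\}$ can submit $\Prof\setminus\{j\}$. Equally many bids and asks
are executed, so its holding is $1$ if $j$ is executed and $0$ otherwise. The
right-hand side is its expected utility.
\end{proof}

\subsection{The Logarithmic Bound}

We first bound what the mechanism can collect from one random ask.

\begin{lemma}[Equal revenue]
\label{lem:er}
Fix $\delta\in(0,1]$, an integer $m\ge1$, and all orders other than an ask $j$. Let
$j$ report $\delta-\delta/l$, where $l$ is uniform on $\{1,\dots,m\}$. Then
$\E[\delta x_j-r_j]\le\delta/m$. Moreover, $x_j$ is largest at $l=1$, where the report
is $0$.
\end{lemma}
\begin{proof}
Put $\gamma_l:=\delta/l$. Let $x(l)$ and $u(l)$ be the execution probability and the
utility of a truthful seller with value $\delta-\gamma_l$. Truthfulness gives
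\[
u(l)\ge u(l')+(\gamma_l-\gamma_{l'})\,x(l')\qquad\text{for all }l,l'.
\]
Adding this inequality to the one with $l$ and $l'$ exchanged shows that $x(l)$ is
nonincreasing in $l$. Applying it to consecutive indices, and using $u(m)\ge0$, gives
\[
\sum_{l=1}^mu(l)\ \ge\ \sum_{l=2}^m(l-1)(\gamma_{l-1}-\gamma_l)\,x(l)
=\sum_{l=2}^m\gamma_l\,x(l).
\]
At index $l$ we have $\delta x_j-r_j=\gamma_lx(l)-u(l)$. The sum of this quantity over
all $l$ is thus at most $\gamma_1x(1)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $m:=\lfloor k/4\rfloor$, $n:=4m$, and $\delta:=1/16$. Consider a random profile
with $n$ bids of $\delta$ and $n$ asks. Ask $j$ reports $\delta-\Gamma_j$, where
$\Gamma_j=\delta/l_j$ and the $l_j$ are independent and uniform on $\{1,\dots,m\}$.
Every realization has $n\le k$ efficient trades. Define
\[
X_j:=\E[x_j\mid l_j=1],\qquad X:=\max_jX_j.
\]

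\emph{Step 1: The buyer's guarantee.}
Let $j$ attain the maximum, and condition on $l_j=1$, so that $j$ asks $0$. Individual
rationality bounds the total payment of the bids by $\delta$ times the expected number
of trades, which is $\sum_{j'}x_{j'}$. For every realization of the other asks,
Lemma~\ref{lem:buyback} therefore gives
\[
B(\{j\})\ge(1-\delta)\,x_j-\sum_{j'\ne j}(\delta x_{j'}-r_{j'}).
\]
Take expectations, and apply Lemma~\ref{lem:er} to each term of the sum. This yields
\begin{equation}
B(\{j\})\ge(1-\delta)X-\frac{n\delta}{m}=\frac{15}{16}X-\frac14.
\label{eq:guarantee}
\end{equation}

\emph{Step 2: The loss.}
The loss on a realization is $\sum_{j'}\Gamma_{j'}(1-x_{j'})$. By Lemma~\ref{lem:er},
$x_{j'}$ is at most its value when $l_{j'}$ is reset to $1$, and that value is
independent of $\Gamma_{j'}$. Since $\E[\Gamma_{j'}]=\delta H_m/m$, averaging gives
\begin{equation}
\Loss(k)\ge n\cdot\frac{\delta H_m}{m}\,(1-X)=\frac{H_m}{4}(1-X).
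\label{eq:loss}
\end{equation}

\emph{Step 3: Combining the two sides.}
Repeat both steps for the reflected mechanism, using fresh labels. We obtain a number
$X'$ that satisfies~\eqref{eq:loss} in place of $X$, and a bid $i$ of $1$ with
$S(\{i\})\ge\frac{15}{16}X'-\frac14$. Together with~\eqref{eq:pie}
and~\eqref{eq:guarantee}, this gives $\frac{15}{16}(X+X')\le\frac32$. Hence
$\min\{X,X'\}\le4/5$, and
\[
\Loss(k)\ge\frac{H_m}{20}\ge\frac{\ln(m+1)}{20}\ge\frac{\ln(k/4)}{20}.\qedhere
\]
\end{proof}

\begin{remark}
McAfee's mechanism also guarantees a $1-1/k$ fraction of $\OPT$. No Sybil-proof
mechanism has such a guarantee. Running the proof with $m=1$, $n=k$, and $\delta\to0$
gives profiles with $k$ efficient trades on which at most a $\frac12+o(1)$ fraction of
$\OPT$ is realized. This is why we measure the loss additively.
\end{remark}

\subsection{Deterministic Mechanisms: Copying and Buyback}

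Call a mechanism \emph{anonymous} if a truthful trader's utility depends on the other
orders only through the multiset of their sides and reports. This allows ties to be
broken by label.

\begin{theorem}[A fixed threshold is unavoidable]
\label{thm:det}
For every deterministic anonymous Sybil-proof mechanism, there is a number $p^*$ with
the following property. Suppose that all reports of a profile lie in $[s,b]$, where
$2b-s<1$, and that some trade is executed. Then $s\le p^*\le2b-s$. Consequently,
$\Loss(k)\ge k/5$.
\end{theorem}
\begin{proof}
Let $p^*$ be the value of $S$ at a single bid of $1$. Let $\Prof$ be a profile as in
the statement, and put $c:=2b-s$, so that $b\le c<1$. We use two observations about an
arbitrary set $Z$ of orders.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If $B(Z)>0$, then a bid of $1$ facing $Z$ is executed and pays $1-B(Z)$.
\item If a bid of at most $b$ facing $Z$ is executed, then $B(Z)\ge1-b$, because a
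buyer with value $1$ can submit that bid.
\end{enumerate}
Removing an executed bid from $\Prof$ leaves a set $Z$ with $B(Z)\ge1-c$, by~(b).
Choose an inclusion-minimal $Z\subseteq\Prof$ with $B(Z)\ge1-c$. Let $Z^+$ be $Z$
together with a new bid of $1$. By~(a), the new bid is executed in $Z^+$ and pays at
most $c$.

\emph{Step 1: Every order of $Z$ is executed in $Z^+$.}
If some $o\in Z$ were not, a buyer facing $Z\setminus\{o\}$ could submit both $o$ and
the new bid. Then $B(Z\setminus\{o\})\ge1-c$, contrary to minimality.

\emph{Step 2: $Z$ contains no bid.}
Suppose that $Z$ contains a bid $i$. By Step~1 and~(b), $B(Z^+\setminus\{i\})\ge1-b$.
Now replace $i$ in $Z^+$ by a copy of the new bid. The resulting profile has two bids
of $1$, and each faces the same multiset of orders as $i$ did. By anonymity and~(a),
both are executed and pay at most $b$. Some ask $j\in Z$ is then executed, and it
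receives at least $s$.

A buyer facing $Z\setminus\{i,j\}$ can submit both bids of $1$ and the ask $j$. It buys
two units, sells one back, and pays at most $2b-s=c$ in total. Hence
$B(Z\setminus\{i,j\})\ge1-c$, again contrary to minimality.

\emph{Step 3: The threshold.}
The profile $Z^+$ has exactly one bid, and all its orders are executed. So $Z$ is a
single ask. Its receipt $r$ in $Z^+$ satisfies $s\le r\le c$, by individual rationality
and the absence of a deficit. A seller with value $0$ can submit this ask, so
$p^*\ge r$. Conversely, if $p^*>0$, an ask of $0$ is executed and receives $p^*$. The
owner of the ask in $Z$ could report $0$, so truthfulness gives $r\ge p^*$. In either
case $p^*=r\in[s,2b-s]$.

Finally, a trade within $[0,\frac15]$ forces $p^*\le\frac25$, and a trade within
$[\frac12,\frac7{10}]$ forces $p^*\ge\frac12$. In one of these intervals the mechanism
never trades. Placing $k$ asks at its left end and $k$ bids at its right end gives a
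loss of $k/5$.
\end{proof}

\subsection{Mechanisms with Small Surplus}

\begin{theorem}[A surplus is necessary]
\label{thm:surplus}
If a Sybil-proof mechanism has surplus at most $\beta<1/2$ on every profile, then
$\Loss(k)\ge(1-2\beta)^2k/16$.
\end{theorem}
\begin{proof}
Let $\delta:=(1-2\beta)/4$. Consider $k$ bids of $\delta$ and $k$ asks of $0$, and let
$Xk$ be the expected number of trades. The loss is $\delta k(1-X)$. The asks receive at
most $\delta Xk$ in total, so some ask $j$ has $x_j-r_j\ge(1-\delta)X$. The right-hand
side of Lemma~\ref{lem:buyback} equals $x_j-r_j$ minus the surplus. Hence
$B(\{j\})\ge(1-\delta)X-\beta$.

The reflected mechanism gives a number $X'$ and the corresponding bound for $S$.
By~\eqref{eq:pie}, $(1-\delta)(X+X')\le1+2\beta$. It follows that
\[
1-\min\{X,X'\}\ge\frac{1-2\beta}{3+2\beta}\ge\frac{1-2\beta}{4},
\]
and multiplying by $\delta k$ proves the claim.
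\end{proof}

\subsection{Multi-Unit Traders}

In this subsection only, a trader may want or own any integer number of units, all
with the same value, and an order carries a quantity. The requirements of
Section~\ref{sec:model} and Fact~\ref{fact:reflect} extend unit by unit. We need just
one kind of deviation: a trader replaces its order by single-unit orders on the same
side, with the same total quantity and possibly different reports.

\begin{theorem}[Large traders prevent price discovery]
\label{thm:multi}
Every Sybil-proof mechanism for multi-unit traders loses at least $k/120$ on some
profile of $k$ single-unit bids and $k$ single-unit asks.
\end{theorem}
\begin{proof}
Consider $k$ unit bids of $17/20$ and $k$ unit asks of $4/5$, and let $Xk$ be the
expected number of trades. The loss is $k(1-X)/20$. Call a buyer with value $1$, or a
seller with value $0$, \emph{large} if its quantity is $k$.

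A large buyer facing these asks can submit these bids, so its truthful utility is at
least $\frac3{20}Xk$. Let $V$ be the expected number of units that it buys when
truthful. The asks receive at least $\frac45V$, and there is no deficit, so its utility
is at most $\frac15V$. Hence $V\ge\frac34Xk$.

Now let a large seller face the truthful large buyer. By submitting the same $k$ unit
asks, it receives at least $\frac45V\ge\frac35Xk$. Its truthful utility is at least as
high. By reflection, the large buyer's utility against the large seller is at least
$\frac35X'k$, where $X'$ is defined by the reflected profile. These two utilities sum
to at most $k$. Therefore $\min\{X,X'\}\le5/6$, and one of the two single-unit profiles
has loss at least $k/120$.
\end{proof}

\section{Feasibility Results}
\label{sec:upper}

We return to single-unit traders. The lower bounds identify two attacks. A trader can
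simulate a whole market around one counterparty, and it can add a few orders that tip
a real market toward a better price. Our first mechanism deters the former by a fee
and the latter by an audit. Our second mechanism deters both by a spread.

\subsection{Enforced Settlement: Audited Trade Reduction}
\label{sec:audit}

\paragraph{The mechanism.}
For an integer $t\ge3$, let $f_t:=1/(t-2)$. Call $t$ \emph{viable} if there are at
least $t$ bids and $t+1$ asks, and
\[
b_t-s_{t+1}\ge f_t.
\]
If no $t$ is viable, nothing trades. Otherwise, let $q$ be the largest viable integer,
and put $f:=f_q$ and $\eta:=f/3$. The $q$ highest bids and the $q+1$ lowest asks are
\emph{admitted}. Define
\[
P:=\max\{b_{q+1},\,s_{q+1}+f\},\qquad Q:=s_{q+1},\qquad Q':=\min\{s_{q+2},\,b_q-f\},
\]
omitting any order that does not exist. The mechanism runs one of two rounds.
\begin{itemize}[leftmargin=6mm,itemsep=1pt]
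\item \emph{Regular round,} with probability $1-\eta$. All admitted bids are executed
and pay $P$. The $q$ lowest asks are executed and receive $Q$.
\item \emph{Audit round,} with probability $\eta$. Two admitted bids and two admitted
asks are chosen uniformly and independently. Only they are executed. The bids pay $P$
and the asks receive $Q'$.
\end{itemize}
The definitions give
\begin{equation}
0<f\le1,\qquad(q-1)f=1+f,\qquad Q+f\le P\le b_q,\qquad0\le Q\le Q'\le b_q.
\label{eq:prices}
\end{equation}

\begin{lemma}[Single orders]
\label{lem:single}
A trader cannot gain from a strategy in which at most one of its orders is admitted,
if that order is on its own side.
\end{lemma}
\begin{proof}
Orders that are not admitted are never executed. Deleting some of them keeps $q$
viable and makes no larger integer viable. It leaves the admitted orders and $Q$
unchanged, weakly lowers $P$, and weakly raises $Q'$. It therefore suffices to consider
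a trader who submits one order on its own side.

Fix the other orders, and suppose that this order is admitted under some report.
Raising an admitted bid, or lowering an admitted ask, weakly increases $b_q-s_{q+1}$
and leaves $b_t$ and $s_{t+1}$ unchanged for all $t>q$. So the order stays admitted and
$q$ does not change. Hence $q$, $f$, and $\eta$ are the same for all admitted reports.

For an admitted bid, $b_{q+1}$ is the $q$-th highest of the other bids, so $P$ does not
depend on the report. Every admitted report is at least $P$. Conversely, a report above
$P$ ranks among the top $q$, keeps $q$ viable, and leaves the conditions for $t>q$
unchanged. It is therefore admitted. The buyer is thus offered the fixed price $P$ with
the fixed probability $1-\eta+2\eta/q$, and truthful reporting is optimal.

For an admitted ask, $s_{q+2}$ is the $(q+1)$-th lowest of the other asks, so $Q'$ does
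not depend on the report. By the same argument, admitted reports are at most $Q'$, and
reports below $Q'$ are admitted. Let $Q_0\le Q'$ be the $q$-th lowest of the other
asks. In the regular round, the ask is executed if its report is below $Q_0$ and is not
executed if its report is above $Q_0$. When executed in that round, it receives $Q_0$.
A seller with value $v$ therefore obtains at most
\[
(1-\eta)(Q_0-v)_++\frac{2\eta}{q+1}(Q'-v)_+,
\]
and truthful reporting attains this bound.
\end{proof}

\begin{theorem}[Feasibility with logarithmic loss]
\label{thm:audit}
Audited trade reduction is individually rational, has no deficit, and satisfies
$\Loss(k)\le\ln k+5$ for all $k\ge1$. It is Sybil-proof whenever $\lambda=\infty$ and
$\kappa\ge1$.
\end{theorem}
\begin{proof}
Individual rationality follows from~\eqref{eq:prices}. The surplus is at least $qf>1$
in the regular round and at least $-2$ in the audit round. Since $\eta\le1/3$, it is
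nonnegative in expectation.

\emph{Sybil-proofness.}
Fix a trader with endowment $e$ and a strategy. If nothing trades, its utility is zero.
Otherwise, let it own $a$ admitted bids and $c$ admitted asks, and let $d\le c$ of its
asks be executed in the regular round. We may assume that its holding is nonnegative in
every outcome, since otherwise its expected utility is $-\infty$.

Its utility in the audit round is at most $2$. Indeed, a seller can gain only its
receipts, each at most $1$, from at most two asks. A buyer has at most two executed
bids, and each yields either a unit worth at most $1$ or the cover for one such
receipt. Consequently, if its utility in the regular round is at most $-f$, its
expected utility is at most
\[
-(1-f/3)f+2f/3\le0,
\]
and the deviation is unprofitable. The following four cases are exhaustive.

\emph{Case 1: $a\ge q-1$.}
A nonnegative holding requires $d\le a+e$. In the regular round, a buyer gains at most
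$1$ from its holding and pays at least $a(P-Q)$. A seller gains nothing from its
holding, and its net receipt is at most $Q-a(P-Q)$. By~\eqref{eq:prices}, the utility
in that round is at most $1-(q-1)f=-f$ in both cases.

\emph{Case 2: $a\le q-2$ and $c\ge e+1$.}
At least two admitted bids belong to others. With positive probability, the audit
executes two of them together with at least $e+1$ of the trader's asks. Its holding is
then negative, which we have excluded.

\emph{Case 3: $a\le q-2$, $c\le e$, and $a\ge2-e$.}
A buyer has $c=0$ and holds $a\ge2$ units after the regular round. Its utility in that
round is at most $v-\kappa-aP\le-f$. A seller has $d\le1\le a$, so its utility in that
round is at most $-(P-Q)\le-f$.

\emph{Case 4: $c\le e$ and $a\le1-e$.}
The trader has at most one admitted order, on its own side, and
Lemma~\ref{lem:single} applies.

\emph{Loss.}
Consider a profile with exactly $k\ge1$ efficient trades, and set $q:=0$ if nothing is
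viable. Since $b_q\ge s_{q+1}\ge s_q$ for viable $q$, we have $q\le k$. Every $t$ with
$\max\{q,2\}<t<k$ fails to be viable, so $b_t-s_{t+1}<f_t$. If $q<k$, the trades
omitted from the regular round are therefore worth
\[
\sum_{t=q+1}^k(b_t-s_t)=(b_k-s_{q+1})+\sum_{t=q+1}^{k-1}(b_t-s_{t+1})
\le1+2+\sum_{t=3}^{k-1}\frac1{t-2}\le3+H_k.
\]
The audit round has nonnegative gains from trade, so it costs at most an additional
$\eta q=q/(3(q-2))\le1$ in expectation. The total is at most $4+H_k\le\ln k+5$.
\end{proof}

Theorems~\ref{thm:log} and~\ref{thm:audit} together prove Theorem~\ref{thm:main}.

\begin{remark}
The budget can be balanced in every outcome. In the audit round, charge each executed
bid $\max\{P,Q'\}\le b_q$. Then lower the bid price in the regular round so that
expected payments are unchanged. The reduction is at most $2\eta/(q(1-\eta))\le f/q$,
so neither round runs a deficit. Expected utilities are unaffected.
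\end{remark}

\subsection{No Penalties: The Weighted Threshold Mechanism}
\label{sec:weights}

This subsection takes $(\lambda,\kappa)=(1,0)$. We run the threshold protocol
of~\cite{YSM05} with a small spread, at a threshold drawn with a bias toward high
volume. An order can make a threshold more likely only by trading there, and the spread
then costs more than the influence is worth.

\paragraph{The mechanism.}
Fix an integer $m\ge2$. Let $\tau:=1/m$, $\rho:=\tau/8$, and $\ell_t:=t\tau$. In
\emph{branch} $t\in\{0,\dots,m-1\}$, a bid is \emph{eligible} if it is at least
$\ell_{t+1}$, and an ask is eligible if it is at most $\ell_t$. Let $n_t$ be the smaller
of the numbers of eligible bids and eligible asks. Branch $t$ executes the $n_t$ highest
bids and the $n_t$ lowest asks. Its \emph{weight} is $(1+\rho)^{n_t}$, and the mechanism
selects a branch with probability proportional to its weight.

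To define payments, fix a bid $o$ and all other orders. Let $Z(z)$ be the total weight
when $o$ reports $z$. Let the \emph{threshold} $\theta_t$ be the infimum of the reports
with which $o$ is executed in branch $t$, or $\infty$ if there is none. For an executed
bid, $\theta_t$ is the larger of $\ell_{t+1}$ and the highest unexecuted bid. If $o$
reports $b$ and is executed in the selected branch $t$, it pays
\begin{equation}
\theta_t-\int_{\theta_t}^b\Bigl(\frac{Z(b)}{Z(z)}-1\Bigr)\,dz.
\label{eq:pay}
\end{equation}
Receipts of asks are defined by reflection, so the mechanism is its own reflection.

Adding an order or raising a bid never decreases any $n_t$, and changing one report
changes each $n_t$ by at most one. The integral in~\eqref{eq:pay} therefore lies in
$[0,\rho]$. An executed bid pays at least $\ell_{t+1}-\rho$ and at most its report. An
executed ask receives at most $\ell_t+\rho$ and at least its report. Individual
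rationality and the absence of a deficit thus hold in every outcome.

Branch $t$ has the same weight $W_t$ for all reports with which $o$ is executed there.
When $o$ is not executed there, its weight is the same as if $o$ were absent.
By~\eqref{eq:pay}, a branch in which $o$ is executed contributes
\begin{equation}
W_t\left(\frac{v-b}{Z(b)}+\int_{\theta_t}^b\frac{dz}{Z(z)}\right)
\label{eq:contribution}
\end{equation}
to the expected utility of a buyer with value $v$ who submits only $o$.

\begin{lemma}[Single bids]
\label{lem:myerson}
Among strategies that consist of one bid, reporting $v$ is optimal for a buyer with
value $v$.
\end{lemma}
\begin{proof}
Let $x(z)$ be the execution probability under report $z$. As $z$ grows, the total
weight of the branches that execute $o$ weakly increases, and the total weight of the
others weakly decreases. So $x$ is nondecreasing. Summing~\eqref{eq:contribution} gives
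the utility $(v-b)x(b)+\int_0^bx(z)\,dz$, which is maximized at $b=v$, as in Myerson's
lemma~\cite{Myerson81}.
\end{proof}

Now fix the other orders $N$, a buyer with value $v$, and a strategy $K$ that contains a
bid. Let $o$ be the highest-ranked bid in $K$, and let $b$ be its report. The symbols
$Z,\theta_t,W_t$ refer to $o$ facing $N$. The symbols $Z',\theta'_t$ refer to $o$ facing
$N\cup K\setminus\{o\}$, and $W'_t$ is the weight of branch $t$ in $N\cup K$. Note that
$Z'(z)\ge Z(z)$ for all $z$.

\begin{lemma}[One branch]
\label{lem:branch}
Suppose that branch $t$ of $N\cup K$ executes $\alpha$ bids and $\beta$ asks of $K$, and
that $y$ of these orders differ from $o$.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=1pt]
\item If $\alpha>\beta$, then $o$ is also executed in branch $t$ of $N\cup\{o\}$.
Moreover, $\theta'_t\ge\theta_t$ and $W_t\le W'_t\le(1+\rho)^yW_t$.
\item If $y\ge1$, the buyer's utility in this branch is at most $u-2\rho y$, where
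$u:=(v-\theta_t)_+$ if $\alpha>\beta$, and $u:=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $n$ be the number of trades in this branch, and let $A$ be the number of
eligible asks in $N$. Then $A\ge n-\beta\ge n-\alpha+1\ge1$, and $o$ is executed because
$\alpha\ge1$.

If $N$ has fewer than $A$ eligible bids, then $o$ is executed against $N$ and
$\theta_t=\ell_{t+1}\le\theta'_t$. Otherwise, $\theta_t$ is the $A$-th highest bid of
$N$. Only $n-\alpha<A$ bids of $N$ are executed in $N\cup K$, so that bid is not. Hence
$o$ outranks it and is executed against $N$, and $\theta'_t\ge\theta_t$.

Finally, the executed orders outside $K\setminus\{o\}$ include at least $n-y$ eligible
orders on each side. Branch $t$ of $N\cup\{o\}$ thus has between $n-y$ and $n$ trades,
which gives the bounds on $W'_t$.

(ii) We first ignore the adjustments to the thresholds in~\eqref{eq:pay} and in its
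reflection. If $\alpha>\beta$, then $y=\alpha+\beta-1\le2(\alpha-1)$. By~(i), the utility
is at most
\[
v-\theta_t-(\alpha-1)\ell_{t+1}+\beta\ell_t\ \le\ u-(\alpha-1)\tau\ \le\ u-\tau y/2,
\]
where we used $\beta\le\alpha-1$ and $\ell_{t+1}-\ell_t=\tau$. If $\alpha\le\beta$, then
$y\le2\beta$. Since $\ell_t\le1-\tau$, the utility is at most
\[
-(\beta-\alpha)-\alpha\ell_{t+1}+\beta\ell_t
=-(\beta-\alpha)(1-\ell_t)-\alpha\tau\ \le\ -\beta\tau\ \le\ -\tau y/2.
\]
The adjustments add at most $(y+1)\rho\le2\rho y$. As $\tau/2=4\rho$, the claim follows.
\end{proof}

\begin{theorem}[Feasibility without penalties]
\label{thm:weights}
For every $m\ge2$, the weighted threshold mechanism is individually rational, has no
deficit, and is Sybil-proof for all $\lambda\ge1$ and $\kappa\ge0$. It satisfies
$\Loss(k)\le2k/m+9m\ln m$ for all $k$.
\end{theorem}
\begin{proof}
By Fact~\ref{fact:reflect}, it suffices to prove Sybil-proofness for a buyer. A strategy
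without bids has nonpositive utility, since each executed ask receives less than $1$ and
incurs a cost of $1$. So let $K$, $o$, and $b$ be as above.

We compare $K$ with the strategy that submits only $o$, with report $b^*:=\min\{b,v\}$.
Let $G_t\ge0$ be the contribution of branch $t$ under that strategy, as given
by~\eqref{eq:contribution}, or zero if $o$ is not executed. By Lemma~\ref{lem:myerson},
$\sum_tG_t$ is at most the truthful utility. Let $C_t$ be the contribution of branch $t$
under $K$, and let $\pi_t:=W'_t/Z'(b)$ be its probability. We show that
$\sum_tC_t\le\sum_tG_t$.

Call a branch \emph{mixed} if it executes an order of $K\setminus\{o\}$, and \emph{pure}
if $o$ is the only order of $K$ that it executes. All other branches have $C_t=0$.

\emph{Step 1: Mixed branches.}
Use the notation of Lemma~\ref{lem:branch}. Since $0\le u\le1$, we have
$u-\rho y\le u(1+\rho)^{-y}$. Part~(ii) therefore gives
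$C_t\le\pi_t\,u(1+\rho)^{-y}-\rho\pi_t$. If $u>0$, then $\alpha>\beta$ and $\theta_t<v$,
so $o$ is executed against $N$ with report $b^*$. Part~(i), together with
$Z(z)\le Z(b^*)\le Z'(b)$ for $z\le b^*$, gives
\[
\pi_t\,u(1+\rho)^{-y}\le\frac{W_t(v-\theta_t)}{Z(b^*)}\le G_t.
\]
Whether or not $u>0$, we conclude that
\begin{equation}
C_t\le G_t-\rho\pi_t\qquad\text{for every mixed branch }t.
\label{eq:mixed}
\end{equation}

\emph{Step 2: Pure branches when $b\le v$.}
In a pure branch, Lemma~\ref{lem:branch}(i) gives $W'_t=W_t$ and $\theta'_t\ge\theta_t$.
Moreover, $C_t$ is given by~\eqref{eq:contribution} with $Z'$ and $\theta'_t$ in place of
$Z$ and $\theta_t$. If $b\le v$, then $Z'\ge Z$ yields $C_t\le G_t$, and we are done.

\emph{Step 3: Pure branches when $b>v$.}
Splitting the integral at $\max\{v,\theta'_t\}$ gives
\begin{equation}
C_t\le G_t+W_t\int_{\max\{v,\theta'_t\}}^b\Bigl(\frac1{Z'(z)}-\frac1{Z'(b)}\Bigr)dz
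-\pi_t(\theta'_t-v)_+.
\label{eq:pure}
\end{equation}
The sum of the middle terms over all pure branches is
\[
D:=\int_v^b\Biggl(\sum_{t\text{ pure}:\,\theta'_t<z}\frac{W_t}{Z'(z)}\Biggr)
\frac{Z'(b)-Z'(z)}{Z'(b)}\,dz.
\]
The inner sum is at most $1$, because it adds probabilities of distinct branches under
report $z$. Let $T$ be the set of branches that execute $o$ in $N\cup K$. Raising the
report from $z$ to $b$ changes the weight of a branch $t$ only if $t\in T$ and
$\theta'_t\ge z$, and then by at most $\rho W'_t$. Therefore
\[
D\le\rho\sum_{t\in T}\pi_t(\theta'_t-v)_+.
\]
For pure $t$, the corresponding term is offset by the last term of~\eqref{eq:pure}. For
mixed $t$, it is at most $\rho\pi_t$ and is offset by~\eqref{eq:mixed}. This proves
Sybil-proofness.

\emph{Loss.}
Let $n^*:=\max_tn_t$. If $b_j-s_j\ge2\tau$, the interval $[s_j,b_j]$ contains some
$[\ell_t,\ell_{t+1}]$, so $j\le n^*$. Each efficient trade of index above $n^*$ is thus
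worth less than $2\tau$. Branch $t$ executes the first $n_t$ efficient trades, so it
loses at most $(n^*-n_t)+2\tau k$.

The logarithm of the total weight is at least $n^*\ln(1+\rho)$. It also equals
$\E[n_t]\ln(1+\rho)$ plus the entropy of the selected branch, which is at most $\ln m$.
Since $\ln(1+\rho)\ge\rho/(1+\rho)=1/(8m+1)$, we obtain $\E[n^*-n_t]\le9m\ln m$, as
required.
\end{proof}

Choosing $m=\Theta(\sqrt{k/\log k})$ gives the bound $O(\sqrt{k\log k})$. The choice of
$m$ affects only the loss: the mechanism is Sybil-proof however many orders arrive.

\end{document}
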